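# Fading Interference with Distributed State Information: Approximate Capacity and the Size of the Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the two-user Gaussian interference channel with block-i.i.d. fading when each transmitter has its own channel-state information (CSI). The joint law of the four gains and of the two observations is arbitrary. We show that one explicit linear program describes the capacity region to within $O(1+T^{-1}\log m)$ bits. Here $T$ is the coherence time, and $m$ is the number of cross-link levels that a transmitter cannot rule out. The gap is never more than $O(\log\log\mathsf{SNR})$. In the linear deterministic model it vanishes as $T$ grows. A receiver that lacks the other transmitter's CSI loses at most the entropy of that CSI per block. As an application, we solve the bursty interference channel with local CSI up to $O(1/T)$ bits. We then show that the term $\log m$ cannot be removed, by means of an entropy version of Besicovitch's projection theorem. Hence the deterministic model is not a constant-gap approximation of the fading Gaussian channel. Moreover, the ergodic capacity can depend on the coherence time by an unbounded amount, even when the receivers know the fading.

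## I. Introduction

The two-user Gaussian *interference channel (IC)* with fixed gains is well understood. Etkin, Tse and Wang [1] showed that the Han–Kobayashi (HK) scheme [2] is within one bit of capacity. Bresler and Tse [3] showed that the *linear deterministic model (LDM)* of [4] has the same capacity up to a constant. In both results, a transmitter places its private signal just below the noise level of the other receiver. It therefore has to know how strongly it interferes. In a fading network it usually knows something else, such as a report from its own receiver.

The simplest such setting is bursty interference, studied by Khude *et al.* [5] and Wang *et al.* [6]. Villacrés, Koch, Sezgin and Vazquez-Vilar [7] compared three levels of CSI in the LDM. For local CSI at transmitters and receivers (local CSIRT), they obtained bounds that do not meet in general. They also cautioned that their schemes may not carry over to the Gaussian channel.

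For general fading, Tse and Yates [8] and Zhu and Guo [9] used layered erasure models to approximate the broadcast channel and the one-sided IC. Their gaps do not depend on the fading law. For the two-sided IC without transmitter CSI, Vahid *et al.* [10] and Zhu [11] derived bounds for erasure models. Sebastian, Karakus and Diggavi [12] obtained a gap that depends on the logarithmic Jensen gap of the fading, which is infinite for bursty links. Farsani [13] proved a one-bit result when each transmitter knows the strength of the interference it causes. Kao and Sabharwal [14] studied mismatched local views in a worst-case formulation.

Two questions arise from these works. What is the capacity when the transmitters have different and incomplete CSI? And does the deterministic model still determine it to within a universal constant?

### A. Contributions

We answer the first question to within an explicit gap, and the second in the negative. Specifically:

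- **Arbitrary distributed CSI.** Theorems 2 and 3 approximate the capacity region for every fading law and every pair of transmitter observations, in both the Gaussian channel and the LDM.
- **Local CSIRT.** Theorem 4 gives the sum capacity of the bursty IC of [7] to within $14/T$ bits, and that of its Gaussian counterpart to within a constant.
- **The gap is real.** Theorem 5 shows that for $T=1$ the order $\log m$ of the gap is optimal. The same example separates the Gaussian channel from its LDM, and $T=1$ from large $T$.

Several ingredients are known. The genie arguments descend from [1], [15], and the level-by-level view of a code from [8], [9]. Time-shared rate splitting for erasure ICs appears in [10]. The diminishing-returns property in Lemma 2 is the one familiar from multilinear extensions of submodular functions [16]. The second-moment estimate in Appendix B follows the energy method for projections [17]. Lemma 1 is modeled on Besicovitch's theorem [18]; see [19], [20] for quantitative versions for sets. We prove the entropy version that we need from scratch. The LDM is known to fail for MIMO and relay networks [4], [21], but for reasons of rank and phase that are different from the one found here.

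Section II introduces the model. Section III treats distributed CSI, and Section IV the bursty IC. Section V shows that the gap is unavoidable, and Section VI concludes. Proofs are in the appendices.

### B. Notation

Logarithms are binary, $(x)^+=\max\{x,0\}$, and $\{i,j\}=\{1,2\}$. For $X\in\mathbb R^2$, $[X]_\ell$ is the dyadic square of side $2^{-\ell}$ containing $X$. The symbol $O(1)$ denotes a quantity bounded by an absolute constant.

## II. System Model

### A. Channel and State Information

In block $k=1,\dots,K$, receiver $i$ observes
$$Y_{i,k}=G_{ii,k}X_{i,k}+G_{ji,k}X_{j,k}+Z_{i,k}\in\mathbb R^T,\tag{1}$$
where the noise is i.i.d. standard Gaussian. The states $\Theta_k=(G_{11},G_{12},G_{21},G_{22},S_1,S_2)_k$ are i.i.d. and independent of the messages and the noise. Their law is arbitrary, and $S_i$ takes values in a standard Borel space.

Transmitter $i$ observes $S_i$. Receiver $i$ observes a function $V_i$ of $\Theta$ that includes $(G_{ii},G_{ji},S_i)$. The *level* of a link is $N=\lfloor\log\max\{1,|G|\}\rfloor$, and we assume that all four levels have finite mean.

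In the corresponding LDM the levels are at most some $q$, the inputs lie in $\mathbb F_2^{q\times T}$, and
$$Y_{i,k}=\mathsf D_{N_{ii,k}}X_{i,k}\oplus\mathsf D_{N_{ji,k}}X_{j,k}.\tag{2}$$
Here $\mathsf D_n$ keeps the top $n$ bits and shifts them to the bottom.

**Definition 1 (Codes and capacity region).** A code has independent uniform messages $W_i\in\{1,\dots,2^{KTR_i}\}$, encoders $(W_i,S_i^K)\mapsto X_i^K$, and decoders $(Y_i^K,V_i^K)\mapsto\hat W_i$. In (1) we require $\mathsf E\sum_k\|X_{i,k}\|^2\le KT$. The capacity region $\mathcal C$ is the closure of the set of rate pairs for which the error probability can be made to vanish as $K\to\infty$.

Three parameters enter the gap:

- $\bar N$ is the largest of the four mean levels.
- $m\le\infty$ is the smallest number such that, for both $i$, the level $N_{ij}$ takes at most $m$ values given $S_i$.
- $H_*=\max_iH(S_j|V_i)$. It is zero if the receivers know both observations, as in [13].

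### B. The Han–Kobayashi Region

For numbers $a_i,b_i,c_i,d_i$, consider the inequalities
$$R_i\le c_i,\quad R_1+R_2\le a_i+d_j,\quad R_1+R_2\le b_1+b_2,\quad 2R_i+R_j\le a_i+d_i+b_j,\tag{3}$$
for $i=1,2$.

**Theorem 1 (HK region [2], [22], [23, Ch. 6]).** Consider a memoryless IC with inputs $\tilde X_i$ and outputs $\tilde Y_i$. Let $(U_1,\tilde X_1)$ and $(U_2,\tilde X_2)$ be independent given $Q$ and meet the power constraints. Then $\mathcal C$ contains every nonnegative pair satisfying (3) with
$$\begin{aligned}a_i&=I(\tilde X_i;\tilde Y_i|U_1,U_2,Q),& b_i&=I(\tilde X_i,U_j;\tilde Y_i|U_i,Q),\\ c_i&=I(\tilde X_i;\tilde Y_i|U_j,Q),& d_i&=I(\tilde X_i,U_j;\tilde Y_i|Q).\end{aligned}$$

### C. The Level Region

A *profile* of user $i$ is a function $P_i(\ell)=\sum_{v=1}^\ell\rho_i(S_i,v)$ with slopes $\rho_i\in[0,1]$. We set $P_i(\ell)=0$ for $\ell\le0$. The profile counts the private bits that user $i$ places in its top $\ell$ levels, given its CSI.

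**Definition 2 (Level region).** For a pair of profiles, let $\Gamma_i=\mathsf E\,P_j(N_{ji})$ and
$$\begin{aligned}
a_i&=\mathsf E\min_{u\in\{0,1,\dots\}}\{u+P_i(N_{ii}-u)+P_j(N_{ji}-u)\}-\Gamma_i,\\
b_i&=\mathsf E\,[N_{ji}+P_i(N_{ii}-N_{ji})]-\Gamma_i,\\
c_i&=\mathsf E\,[N_{ii}+P_j(N_{ji}-N_{ii})]-\Gamma_i,\\
d_i&=\mathsf E\max\{N_{ii},N_{ji}\}-\Gamma_i.
\end{aligned}\tag{4}$$
The level region $\mathcal L\subset\mathbb R^2$ is the union of the sets (3) over all pairs of profiles.

The quantities in (4) are concave and piecewise linear in the slopes. For bounded levels and finite CSI alphabets, $\mathcal L$ is therefore given by a finite linear program. It does not depend on $T$.

## III. Distributed CSI

**Theorem 2 (Converse bound).** If $(R_1,R_2)\in\mathcal C$, then $(R_1-2.6,\,R_2-2.6)\in\mathcal L$. In the LDM, $\mathcal C\subseteq\mathcal L$.

*Proof:* See Appendix A. ∎

**Theorem 3 (Achievability bound).** Let
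$$\varepsilon_T=\frac{2\log(4+2\min\{m,\bar N\})+H_*}{T}.\tag{5}$$
If $(R_1,R_2)\in\mathcal L$, then $((R_1-\delta)^+,(R_2-\delta)^+)\in\mathcal C$. Here $\delta=2+\varepsilon_T$ in the Gaussian channel and $\delta=\varepsilon_T$ in the LDM.

*Proof:* See Appendix B. ∎

Table I lists some consequences.

**Table I.** Total gap per user in the Gaussian channel when $H_*=0$.

| Scenario | Gap in bits |
|---|---|
| Each transmitter knows its cross level ($m=1$) | $9.8$ |
| On/off cross links, any direct links, any CSI | $10.6$ |
| Any fading, any CSI, $T\ge\log(4+2\bar N)$ | $6.6$ |
| Any fading, any CSI, any $T$ | $O(\log\log\mathsf{SNR})$ |

**Remark 1.** The converse allows non-causal CSI, while the scheme uses only the current observation. This agrees with [24], where the two are shown to be equivalent when the receivers know the whole state.

**Remark 2.** If the levels are at most $q$, then $H_*$ can be replaced by $O(\sqrt q)$, whatever the CSI. To see this, round each profile so that its slope is $0$ or $1$ on runs of $\lceil\sqrt q\rceil$ levels. This changes (4) by $O(\sqrt q)$. Then start a layer at every level in Appendix B. The scheme now depends on $S_j$ only through $O(\sqrt q)$ bits. Thus $\mathcal L$ gives the generalized degrees of freedom even when $H_*=\infty$.

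**Remark 3.** All Gaussian vectors in the two proofs are isotropic. The theorems therefore hold for complex gains too, with rates counted per real dimension.

## IV. Local CSIRT for the Bursty IC

We now consider the model of [7]. The states $B_1,B_2$ are independent Bernoulli($p$), and $\bar p=1-p$. The levels are $N_{ii}=n_d$ and $N_{ji}=B_in_c$. Both nodes of pair $i$ know only $B_i$.

For $x_0,x_1\in[0,n_c]$, let $a,b,c,d$ be the values in (4) when both users employ the profile
$$P_i(\ell)=\min\{(\ell)^+,x_{B_i}\}+(\ell-n_c)^+.\tag{6}$$

**Theorem 4 (Sum capacity for local CSIRT).** Let $C^*=\max_{x_0,x_1}\min\{2b,\,2c,\,a+d\}$. The sum capacity $C$ satisfies
$$C^*-\tfrac{14}{T}\le C\le C^*\quad\text{(LDM)},\qquad C^*-4-\tfrac{14}{T}\le C\le C^*+5.2\quad\text{(Gaussian)}.$$
For $n_c=n_d=n$,
$$\frac{C^*}{n}=1+\bar p^{\,2}+(2p-1)^+\frac{\bar p\,p^2}{2p^2-p+1}.\tag{7}$$

*Proof:* See Appendix C. ∎

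For example, take $p=1/2$ and $n_c=n_d=n$. By [7], receiver-only CSI gives $n$, global CSI gives $3n/2$, and local CSIRT gives at most $4n/3$. By (7), the value for local CSIRT is $5n/4$, up to $14/T$ bits.

## V. Gaussian vs. Deterministic Channel

In view of [3], [8] and [9], one would expect the term $\log m$ in (5) to be an artifact of the proof. We show that it is not.

Let $w\ge4$ be even, and define
$$D=w(3^w-1),\qquad n_t=2D+w(3^w-3^{w-t}),\qquad h_t=\tfrac12(n_{t-1}+n_t).\tag{8}$$
Thus $n_0=2D$ and $n_w=3D$, and
$$h_t-n_{t-1}=n_t-h_t=n_w-n_t+w.\tag{9}$$
Let $J$ be uniform on $\{1,\dots,w\}$ and let $g$ be uniform on $[1,2)$. The transmitters have no CSI. The two receivers draw their gains independently according to Table II. Hence $m=w+2$ and $H_*=0$.

**Table II.** Law of $(G_{ii},G_{ji})$.

| State | collision | direct | direct | cross | cross |
|---|---|---|---|---|---|
| Gains | $(2^{n_w},g2^{n_w})$ | $(2^{n_w},0)$ | $(2^{h_J},0)$ | $(0,2^{n_J})$ | $(0,2^{n_0})$ |
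| Probability | $1/5$ | $7/20$ | $1/20$ | $1/10$ | $3/10$ |

Put
$$\Sigma=\mathsf E\max\{N_{ii},N_{ji}\}+\tfrac{3}{20}D+\tfrac1{40}\mathsf E[n_w-n_J].$$

**Theorem 5 (The gap is unbounded).** There is an absolute constant $\vartheta>0$ such that the following holds for every even $w\ge4$.

1. We have $(\Sigma/2,\Sigma/2)\in\mathcal L$. For $T\ge\log m$, the Gaussian sum capacity is at least $\Sigma-12$.
2. For $T=1$, the sum capacity of the LDM is at least $\Sigma$.
3. For $T=1$, the Gaussian sum capacity is at most $\Sigma-\vartheta\log m+O(1)$.

*Proof:* See Appendix D. ∎

Part 3 holds for all codes, not only for HK codes. The intuition is as follows. To approach $\Sigma$, both users must send private bits on the levels $(n_{t-1},h_t]$ and none on $(h_t,n_t]$. The pair of private signals then lies on a planar Cantor set of dimension one. In the collision state, the receiver sees a projection of this set in a random direction, and such projections are thin. The next lemma makes this precise for arbitrary distributions.

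**Lemma 1 (Entropy of random projections).** Let $X=(A,B)$ be any random vector in $\mathbb R^2$. Let $g$ be as above and $Z\sim\mathcal N(0,1)$, with $X,g,Z$ independent. Write $H_\ell=H([X]_\ell\,|\,[X]_{n_0})$. Then
$$I\bigl(X;2^{n_w}(A+gB)+Z\,\big|\,[X]_{n_0},g\bigr)\le\frac1w\sum_{t=1}^w\bigl(n_w-n_t+2H_{n_t}-H_{h_t}\bigr)-\vartheta_0\log w+O(1),$$
where $\vartheta_0>0$ is an absolute constant.

*Proof:* See Appendix E. ∎

**Remark 4.** The HK region evaluated symbol by symbol depends only on the fading law, and it is achievable for $T=1$. By Theorem 5, under block fading it is therefore not within a constant of capacity, for any choice of auxiliary variables.

## VI. Summary and Conclusions

We showed that a single profile per transmitter captures what any code can do with any CSI. This holds up to $O(1+T^{-1}\log m)$ bits, plus the cost $H_*/T$ of CSI that a receiver lacks. For long coherence times the gap is a universal constant, and in the LDM it vanishes. For $T=1$ the order $\log m$ is exact, so the equivalence of [3] between the Gaussian and deterministic channels does not survive fading.

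Three questions remain. First, Theorem 4 does not give the exact capacity for finite $T$. Second, in terms of the SNR our example has a gap of order $\log\log\log\mathsf{SNR}$, whereas the upper bound is $\log\log\mathsf{SNR}$. Third, we do not know whether the HK region with arbitrary auxiliary variables is within a universal constant of capacity when $T=1$.

## Appendix A. Proof of Theorem 2

Fix a code, and reveal $\Theta^K$ to both receivers.

### 1) The information that a code reveals at random depths

For each user and each block, define a ladder of observations
$$O^\ell=X+\mathsf W(4^{-\ell}),\qquad \ell=0,1,\dots$$
The $T$-dimensional standard Brownian motions $\mathsf W$ are independent across users and blocks. Thus $O^{\ell-1}$ is a degraded version of $O^\ell$. In the LDM, $O^\ell$ consists of the top $\ell$ bits.

Let $\Omega$ be independent of the ladder noise of this block. Then
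$$I(X;O^\ell|O^{\ell-1},\Omega)\le T.\tag{A1}$$
Indeed, $O^\ell-O^{\ell-1}$ has variance $3\cdot4^{-\ell}$ per symbol, while the variance of $O^\ell$ given $(X,O^{\ell-1})$ is $\frac34\cdot4^{-\ell}$.

A *depth* is an integrable nonnegative integer $\Lambda_k$ that is a fixed function of $\Theta_k$ and of independent i.i.d. randomness. Its *tail* for user $i$ is $\lambda(s,\ell)=\Pr\{\Lambda\ge\ell\,|\,S_i=s\}$, $\ell\ge1$. The set of tails is convex and closed under pointwise maxima. We write
$$\langle\rho,\lambda\rangle=\mathsf E\sum_{\ell\ge1}\rho(S_i,\ell)\lambda(S_i,\ell).$$
This equals $\mathsf E\,P(\Lambda)$ when $P$ has slopes $\rho$. Define
$$F_i(\lambda)=\frac1{KT}\,I\bigl(X_i^K;(O_{i,k}^{\Lambda_k})_k\,\big|\,(O^0_{i,k})_k,\Theta^K,\Lambda^K\bigr).$$
Given $S_i^K$, the input $X_i^K$ is independent of $(\Theta^K,\Lambda^K)$, and the depths are independent across blocks. Hence $F_i$ depends only on the tail. Also $F_i(0)=0$. Dropping the user index, let
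$$\nabla F(\lambda)(s,\ell)=\frac1{KT}\sum_kI\bigl(X^K;O_k^\ell\,\big|\,O_k^{\ell-1},(O_{k'}^{\Lambda_{k'}},\Lambda_{k'},S_{k'})_{k'\ne k},S_k=s\bigr).$$

**Lemma 2.** We have $0\le\nabla F\le1$. If $\lambda\le\lambda'$, then $\nabla F(\lambda')\le\nabla F(\lambda)$, the function $F$ is concave on the segment $[\lambda,\lambda']$, and
$$\langle\nabla F(\lambda'),\lambda'-\lambda\rangle\le F(\lambda')-F(\lambda)\le\langle\nabla F(\lambda),\lambda'-\lambda\rangle.\tag{A2}$$

*Proof:* The first claim is (A1).

For monotonicity, couple the depths so that $\Lambda\le\Lambda'$. The additional observations in the blocks $k'\ne k$ are independent of $O_k^\ell$ given $X^K$ and the other conditioning variables. Conditioning on them therefore cannot increase the mutual information.

Next, allow a different tail in each block. By the chain rule, the result is affine in the tail of block $k$, and the coefficient is the $k$-th term of $\nabla F$. Hence $F((1-x)\lambda+x\lambda')$ is a polynomial in $x$ with derivative
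$$\langle\nabla F((1-x)\lambda+x\lambda'),\lambda'-\lambda\rangle.$$
This derivative is nonincreasing in $x$, which gives concavity and (A2). ∎

The function $F$ need not be concave in other directions. The following weaker property is enough.

**Lemma 3.** For any tails $\tau$ and $\lambda$, there are $\rho\in[0,1]$ and $r\in[0,\langle1,\tau\rangle]$ such that $\Phi=r+\langle\rho,\cdot\rangle$ satisfies
$$F(\tau)=\Phi(\tau),\qquad F(\lambda)\le\Phi(\lambda),\qquad F(\nu)\le\Phi(\nu)\ \text{ for all }\nu\le\tau.$$

*Proof:* Let $\sigma=\max\{\lambda,\tau\}$. Set $\rho=\nabla F(\tau)$ where $\lambda>\tau$, and $\rho=\nabla F(\sigma)$ elsewhere. Set $r=F(\tau)-\langle\rho,\tau\rangle$. Applying (A2) to $\tau\le\sigma$ and to $\lambda\le\sigma$ gives
$$F(\lambda)-F(\tau)\le\langle\nabla F(\tau),(\lambda-\tau)^+\rangle-\langle\nabla F(\sigma),(\tau-\lambda)^+\rangle=\langle\rho,\lambda-\tau\rangle.$$
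Since $\rho\le\nabla F(\tau)$, for $\nu\le\tau$ we also have $F(\nu)-F(\tau)\le-\langle\rho,\tau-\nu\rangle$. Taking $\nu=0$ gives $r\ge0$. Finally, $r\le F(\tau)\le\langle1,\tau\rangle$. ∎

### 2) Cut bounds

A *cut* $\kappa$ at receiver $i$ is any depth. Let $\lambda_i^\kappa$ be the tail of $(N_{ii}-\kappa)^+$ for user $i$. Let $\nu_j^\kappa$ and $\tau_j$ be the tails of $(N_{ji}-\kappa)^+$ and $N_{ji}$ for user $j$.

Let $\epsilon_K\to0$ be the term from Fano's inequality. Put $R_i'=R_i-\epsilon_K-1-\log3$ in the Gaussian channel, and $R_i'=R_i-\epsilon_K$ in the LDM.

**Lemma 4.** For every cut,
$$R_i'+F_j(\tau_j)\le\mathsf E\kappa+F_i(\lambda_i^\kappa)+F_j(\nu_j^\kappa).\tag{A3}$$

*Proof:* We condition on $\Theta^K$ and on the cuts throughout, so the two inputs are independent. By Fano's inequality,
$$KT(R_i-\epsilon_K)\le I(X_1^K,X_2^K;Y_i^K)-I\bigl(X_j^K;(G_{ji,k}X_{j,k}+Z_{i,k})_k\bigr).$$
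In blocks with $N_{ji}\ge1$, the observation $O_j^{N_{ji}}$ is stochastically degraded with respect to $G_{ji}X_j+Z_i$. In the other blocks it equals $O_j^0$. The subtracted term is therefore at least $KTF_j(\tau_j)$.

Let $\mathcal O$ collect the observations of the two users at depths $(N_{ii}-\kappa)^+$ and $(N_{ji}-\kappa)^+$. By the power constraint, the observations $O^0$ of each user carry at most $KT/2$ bits. Hence
$$I(X_1^K,X_2^K;Y_i^K)\le KT\bigl[F_i(\lambda_i^\kappa)+F_j(\nu_j^\kappa)+1\bigr]+\sum_kI(X_{1,k},X_{2,k};Y_{i,k}|\mathcal O).\tag{A4}$$
Subtract from $Y_{i,k}$ the two observations of block $k$, scaled by their gains. Since $|G|<2^{N+1}$, the remainder is Gaussian with variance at most $1+2\cdot4^{\kappa+1}\le9\cdot4^\kappa$. So a block with cut $\kappa$ contributes at most $T(\kappa+\log3)$ to the sum.

In the LDM, $O^0$ is empty, and only $\kappa T$ bits of $Y_{i,k}$ are not determined by $\mathcal O$. ∎

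### 3) Existence of profiles

Write $\Phi_i=r_i+\langle\rho_i,\cdot\rangle$. For $i=1,2$, consider the following constraints on $(\rho_1,\rho_2,r_1,r_2)$:
$$R_i'+\Phi_j(\tau_j)\le\mathsf E\kappa+\begin{cases}\Phi_i(\lambda_i^\kappa)+\Phi_j(\nu_j^\kappa),&\text{(a) every cut }\kappa\le\min\{N_{ii},N_{ji}\},\\ \Phi_i(\lambda_i^\kappa),&\text{(b) }\kappa=N_{ji},\\ \Phi_j(\nu_j^\kappa),&\text{(c) }\kappa=N_{ii},\\ 0,&\text{(d) }\kappa=\max\{N_{ii},N_{ji}\}.\end{cases}$$
By Lemma 4, all of them hold with $F$ in place of $\Phi$, because the omitted tails are zero.

We claim that every finite convex combination of these constraints can be satisfied. At each receiver, the constraints of type (a) merge into a single one with a randomized cut. The terms of user $i$ are then of two kinds.

- At receiver $i$, there are two tails $\lambda^{\rm a}\ge\lambda^{\rm b}$, with weights $\omega_{\rm a}$ and $\omega_{\rm b}$.
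- At receiver $j$, there is $\tau_i$ on the left, and there are tails $\nu\le\tau_i$ on the right.

Apply Lemma 3 to $\tau_i$ and to the weighted mean $\lambda$ of $\lambda^{\rm a}$ and $\lambda^{\rm b}$ (take $\lambda=0$ if both weights vanish). By Lemma 2,
$$\omega_{\rm a}F_i(\lambda^{\rm a})+\omega_{\rm b}F_i(\lambda^{\rm b})\le(\omega_{\rm a}+\omega_{\rm b})F_i(\lambda)\le\omega_{\rm a}\Phi_i(\lambda^{\rm a})+\omega_{\rm b}\Phi_i(\lambda^{\rm b}).$$
Replacing $F$ by $\Phi$ thus leaves the left side of the combination unchanged and does not decrease the right side. This proves the claim.

The set $\{0\le\rho_i\le1,\ 0\le r_i\le\bar N\}$ is convex and weak-* compact. Each constraint is affine and continuous on it, since tails are integrable. By the minimax theorem [25], every finite family of constraints has a common solution. By compactness, so does the whole family.

The minimum in (4) is attained at some $u\le\min\{N_{ii},N_{ji}\}$, because the slopes are at most one. Taking this minimizer as the cut in (a), we obtain
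$$R_i'\le a_i+r_i,\qquad R_i'\le b_i+r_i-r_j,\qquad R_i'\le c_i,\qquad R_i'\le d_i-r_j.$$
Adding these so that $r_1$ and $r_2$ cancel gives (3). Hence $(R_1',R_2')\in\mathcal L$.

The region $\mathcal L$ is closed, since the quantities (4) are upper semicontinuous on a compact set of profiles. Letting $K\to\infty$ and using $1+\log3<2.6$ completes the proof. ∎

## Appendix B. Proof of Theorem 3

### 1) Input distribution

Fix the profiles. Given $S_i$, let $0=\ell_0<\ell_1<\cdots$ list zero and the possible values of $N_{ij}$. Any larger list would also work. Layer $e$ *starts* at $\ell_e$. It carries a uniform index $v_e$ of
$$\lfloor TP_i(\ell_{e+1})\rfloor-\lfloor TP_i(\ell_e)\rfloor$$
bits. User $i$ sends
$$X_i=U_i+\sum_e2^{-\ell_e}C_{i,e}(v_e).$$
The vectors $U_i$ and $C_{i,e}(v)$ are i.i.d. $\mathcal N(0,\frac14\mathsf I_T)$. The constellations $C_{i,e}(\cdot)$ form the time-sharing variable $Q$. If the list is finite, the last layer uses a fresh Gaussian vector instead of an index. The power per symbol is at most $7/12$.

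The input letter $\tilde X_i$ consists of $U_i$ and the randomness from which the indices and the last layer are generated. The output is $(Y_i,V_i)$. This defines a memoryless IC.

Revealing $S_j$ to receiver $i$ increases each mutual information in Theorem 1 by at most $H_*$. Once $S_j$ is revealed, each of them equals
$$I(X_1,X_2;Y_i|U_{\mathcal A},Q,\Theta)-I(X_j;G_{ji}X_j+Z_i|U_j,Q,\Theta).\tag{B1}$$
Here $\mathcal A=\{1,2\},\{i\},\{j\},\emptyset$ for $a_i,b_i,c_i,d_i$, respectively. We bound both terms for a fixed state.

### 2) The interference term

The level $N_{ji}$ is the start of a layer of user $j$. The earlier layers carry at most $TP_j(N_{ji})$ bits. The remaining layers arrive with power at most $4/3$. The second term in (B1) is therefore at most
$$T\bigl[P_j(N_{ji})+\tfrac12\log\tfrac73\bigr].$$

### 3) The total information

Let $Y_i'$ be a conditionally independent copy of $Y_i$ given $(U_{\mathcal A},Q)$. By Jensen's inequality, $h(Y_i|U_{\mathcal A},Q)\ge-\log f(0)$, where $f$ is the density of $Y_i-Y_i'$.

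For $i\in\mathcal A$, let $L_i$ be the start of the first layer in which the two copies of user $i$ differ, truncated at $N_{ii}$. For $i\notin\mathcal A$, let $L_i=0$. Define $L_j$ in the same way, truncating at $N_{ji}$. The two variables are independent.

The variable $L_i$ takes at most $1+M_i$ values, where $M_i\le\min\{m+1,N_{ii}\}$. Each value $\ell$ has probability at most $2\cdot2^{-TP_i(\ell)}$. The same holds for $L_j$, with $N_{ji}$ and $P_j$.

Put $u=\max\{N_{ii}-L_i,\,N_{ji}-L_j\}$. Given the indices of both copies, $Y_i-Y_i'$ is centered isotropic Gaussian with variance at least $4^u/2$ per symbol. Each value of $(L_i,L_j)$ thus contributes at most
$$4\pi^{-T/2}\,2^{-T[u+P_i(N_{ii}-u)+P_j(N_{ji}-u)]}$$
to $f(0)$.

If $j\notin\mathcal A$, then $u\ge N_{ji}$. If $i\notin\mathcal A$, then $u\ge N_{ii}$. In each of the four cases, the bracket is therefore at least the corresponding quantity inside the expectation in (4). Call this quantity $\psi$. Subtracting $h(Z_i)$, the first term in (B1) is at least
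$$T\bigl[\psi-\tfrac12\log(2e)\bigr]-\log\bigl[4(1+M_i)(1+M_j)\bigr].$$

### 4) Conclusion

Average over the state, using Jensen's inequality and $\frac12\log(2e)+\frac12\log\frac73<2$. Per symbol, each mutual information in Theorem 1 is at least its counterpart in (4) minus $\delta$.

In each inequality of (3), the number of terms on the right equals the total weight on the left. Hence $(R_1-\delta,R_2-\delta)\in\mathcal C$ if this pair is nonnegative. If $R_j-\delta<0$, we switch user $j$ off. User $i$ then achieves $\mathsf E N_{ii}\ge c_i\ge R_i$.

In the LDM, let $U_i$ be uniform on all levels. Let the points of layer $e$ be uniform on the levels below the top $\ell_e$, and add modulo two. The interference term is then at most $TP_j(N_{ji})$. Given the indices, $Y_i=Y_i'$ has probability $2^{-Tu}$. The same computation gives $\delta=\varepsilon_T$. ∎

## Appendix C. Proof of Theorem 4

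Here $m\le2$ and $H_*\le1$, so $\varepsilon_T\le7/T$. It remains to show that $C^*$ is the largest sum rate in $\mathcal L$.

By symmetry and concavity, we may take equal rates $R$ and equal profiles. The bound on $2R_i+R_j$ then follows from $2R\le a+d$ and $R\le b$. The profile enters (4) with a negative sign only through its value at $n_c$. Among all profiles with a given value at $n_c$, the profile (6) is pointwise largest. This proves the first part.

Now let $n_c=n_d=n$, and normalize all quantities by $n$. Then $c=d\ge a$, and
$$\begin{aligned}a+d&=1+\bar p(1-2p)x_0-2p^2x_1+p\bar p\min\{1,x_0+x_1\}+p^2\min\{1,2x_1\},\\ b&=p+\bar p^{\,2}x_0-p^2x_1.\end{aligned}$$

For $p\le\frac12$ we have $a+d\le1+\bar p(1-2p)+p\bar p=1+\bar p^{\,2}$. Equality holds at $(x_0,x_1)=(1,0)$, where $2b\ge a+d$.

For $p>\frac12$, let $\theta=p(2p-1)/(p^2+\bar p^{\,2})\in[0,1]$. Use the bounds
$$\min\{1,2x_1\}\le2x_1,\qquad\min\{1,x_0+x_1\}\le1-\theta+\theta(x_0+x_1).$$
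The resulting upper bound on $(a+d)+\frac{\theta\bar p}{2p}\cdot2b$ does not depend on $(x_0,x_1)$. At the point
$$x_1=1-x_0=\frac{p^2}{2p^2-p+1}\le\frac12,$$
both bounds are tight and $a+d=2b$. This point is therefore optimal, and its value is (7). ∎

## Appendix D. Proof of Theorem 5

All tails below equal $3/5$ on the levels $\ell\le n_0$ and vanish above $n_w$. On the range $n_0<\ell\le n_w$, define
$$\lambda^-=\tfrac7{20}+\tfrac1{20}\Pr\{h_J\ge\ell\},\qquad\nu^-=\tfrac1{10}\Pr\{n_J\ge\ell\},$$
$$\lambda^+=\lambda^-+\tfrac1{10},\qquad\nu^+=\nu^-+\tfrac1{10},\qquad\tau=\nu^-+\tfrac15.$$
Then $\tau$ is the tail of the cross level, and
$$\nu^-\le\nu^+\le\tau\le\lambda^-\le\lambda^+.$$
Let $\omega=2\Pr\{n_J\ge\ell\}-\Pr\{h_J\ge\ell\}$ on the same range. Then $0\le\omega\le2$, and
$$\lambda^--\nu^-=\tfrac1{20}(7-\omega).\tag{D1}$$
In inner products, $\omega$ and constants are understood to vanish outside this range. We abbreviate $\bar E=\mathsf E\max\{N_{ii},N_{ji}\}$.

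### 1) Proof of parts 1 and 2

Let both users take slope $\rho=1$ on the intervals $(n_{t-1},h_t]$ and slope zero elsewhere. Then $P(h_t)=P(n_t)=(n_t-n_0)/2$. In the collision state, the minimum in (4) equals $D$. By (D1),
$$a+d=\bar E+\tfrac D5+\langle\rho,\lambda^-+\nu^--2\tau\rangle=\bar E+\tfrac D5-\tfrac1{20}\langle\rho,1+\omega\rangle.$$
Since $\langle\rho,1\rangle=D/2$ and $\langle\rho,\omega\rangle=\mathsf E[n_J-n_0]/2$, this equals $\Sigma$.

Let $x$ be the expectation of $N_{ii}-P(N_{ii})$ restricted to the direct states. Let $y$ be that of $N_{ji}-P(N_{ji})$ restricted to the cross states. Then
$$b=d-x,\qquad c=d-y,\qquad a=d-x-y-n_0/5.$$
Both $x$ and $y$ lie in $[\frac25n_0,\frac25n_w]$, so $|x-y|\le\frac25D=n_0/5$. It follows that $b,c\ge(a+d)/2$, and hence $(\Sigma/2,\Sigma/2)\in\mathcal L$. For $T\ge\log m$ we have $\varepsilon_T\le4$, and part 1 follows from Theorem 3.

In the LDM with $T=1$, let $X_i$ be the sum of a uniform $U_i$ and a private word. Both private words carry fresh bits on the intervals $(n_{t-1},h_t]$. User 2 repeats these bits on $(h_t,n_t]$, and all other bits are zero. The top $\ell$ bits of each word have entropy $P(\ell)$, and the sum of the two words has entropy $D$. The mutual informations of Theorem 1 therefore equal (4), which proves part 2.

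### 2) Three bounds at each receiver

Fix a code for $T=1$, and use the notation of Appendix A. The cut $\kappa=\max\{N_{ii},N_{ji}\}$ gives
$$R_i+F_j(\tau)\le\bar E+O(1).\tag{D2}$$
The cut that equals $D$ in the collision state and zero otherwise gives
$$R_i+F_j(\tau)\le\tfrac D5+F_i(\lambda^-)+F_j(\nu^-)+O(1).\tag{D3}$$

For the third bound, let $\kappa=D$ in a collision block with probability $1/2$, and let $\kappa=0$ in all other cases. The tails are now $\lambda^+$ and $\nu^+$. We return to (A4). Blocks with $\kappa=0$ contribute $O(1)$ each.

A block $k$ has $\kappa=D$ with probability $1/10$. For such a block, write $X=(X_{i,k},X_{j,k})$. Let $\Omega$ consist of the observations at depth $n_0$ in block $k$, together with all observations, states and cuts of the other blocks. The variable $g$ of block $k$ is independent of $(X,\Omega)$.

Both $H([X]_\ell|O_{i,k}^\ell,O_{j,k}^\ell)$ and $I(X;O_{i,k}^\ell,O_{j,k}^\ell|[X]_\ell,\Omega)$ are $O(1)$ for $\ell\ge n_0$. Hence $H([X]_{n_0}|\Omega)=O(1)$, and
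$$H([X]_\ell|[X]_{n_0},\Omega)=I(X_{i,k};O_{i,k}^\ell|\Omega)+I(X_{j,k};O_{j,k}^\ell|\Omega)+O(1).$$
Here we used that the two users are independent given $\Omega$. Averaged over $k$, the two mutual informations are the sums of $\nabla F_i(\lambda^+)$ and of $\nabla F_j(\nu^+)$ over the levels in $(n_0,\ell]$.

We now apply Lemma 1 conditionally on $\Omega$. This yields
$$\begin{aligned}R_i+F_j(\tau)\le{}&F_i(\lambda^+)+F_j(\nu^+)+O(1)\\&+\tfrac1{10}\Bigl(\mathsf E[n_w-n_J]+\langle\nabla F_i(\lambda^+)+\nabla F_j(\nu^+),\omega\rangle-\vartheta_0\log w\Bigr).\end{aligned}\tag{D4}$$

### 3) Proof of part 3

Add (D2), (D3) and (D4) with weights $1$, $3/4$ and $1/4$, and sum over both receivers. We obtain
$$2(R_1+R_2)\le2\Sigma-\tfrac{\vartheta_0}{20}\log w+O(1)+\Psi(F_1)+\Psi(F_2),$$
where
$$\Psi(F)=\tfrac34\bigl[F(\lambda^-)+F(\nu^-)\bigr]+\tfrac14\bigl[F(\lambda^+)+F(\nu^+)\bigr]+\tfrac1{40}\langle\nabla F(\lambda^+)+\nabla F(\nu^+),\omega\rangle-2F(\tau).$$

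It remains to show that $\Psi(F)\le0$. Let $\rho=\nabla F(\tau)$. Since $\lambda^\pm\ge\tau$, Lemma 2 bounds the three terms that involve $\lambda^\pm$ by
$$F(\tau)+\bigl\langle\rho,\ \lambda^--\tau+\tfrac1{40}(1+\omega)\bigr\rangle.$$
For the three terms that involve $\nu^\pm$, we first apply (A2) to $\nu^-\le\nu^+$. We then use $\nu^+\le\tau$, $\nabla F(\nu^+)\ge\rho$ and $\omega\le3$. These terms are at most
$$F(\nu^+)-\tfrac1{40}\langle\nabla F(\nu^+),3-\omega\rangle\le F(\tau)+\bigl\langle\rho,\ \nu^+-\tau-\tfrac1{40}(3-\omega)\bigr\rangle.$$
The two coefficients of $\rho$ add up to $\lambda^--\nu^--\frac1{20}(7-\omega)$, which is zero by (D1). Hence $\Psi(F)\le0$. Since $m=w+2$, part 3 follows with $\vartheta=\vartheta_0/40$. ∎

## Appendix E. Proof of Lemma 1

It suffices to prove the lemma for each value of $[X]_{n_0}$, so we treat this square as fixed. Let
$$Y=A+gB+2^{-n_w}Z',$$
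with $Z'$ uniform on $[0,1]$. Given $(Y,g)$, the Gaussian observation carries at most $\frac12\log\frac{13}{12}$ further bits about $X$. We may therefore work with $Y$.

The idea is to find a scale at which the subsquares of one square are almost never confused with each other. We then show that a small change of $g$ makes their projections slide across one another, which forces confusion.

### 1) Choice of a scale

Write $C_t=[X]_{n_t}$. Given $(C_t,g)$, the variable $Y$ lies in an interval of length $4\cdot2^{-n_t}$. So the following quantities are nonnegative:
$$\alpha_t=H(C_t|Y,g),\qquad\beta_t=2-n_t-h(Y|C_t,g),\qquad\gamma_t=H(C_t|[X]_{h_t}).$$
Since $I(X;Y|g)=h(Y|g)+n_w$, we have
$$n_w-n_t+2H_{n_t}-H_{h_t}-I(X;Y|g)=\alpha_t+\beta_t+\gamma_t-2.$$
Let $L$ be the average of $\alpha_t+\beta_t+\gamma_t$ over $t=1,\dots,w$. We must show that $L\ge\vartheta_0\log w-O(1)$. We may assume that $L\le\log w$ and that $w$ exceeds an absolute constant.

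The increments $\alpha_t-\alpha_{t-1}=H(C_t|C_{t-1},Y,g)$ are nonnegative, so $\alpha_{w/2}\le2L$. Therefore
$$\sum_{t=2}^{w/2}\bigl[\beta_{t-1}+\beta_t+\gamma_t+w(\alpha_t-\alpha_{t-1})\bigr]\le4wL.$$
The sum has at least $w/4$ terms, and each is an average over $C_{t-1}$. So for some $t$ and some value of $C_{t-1}$, the conditional version of the bracket is at most $16L$. We condition on this square and rescale it to $[0,1)^2$.

Put $b=h_t-n_{t-1}$ and $r=2^{-2b}$. The possible values $c$ of $C=C_t$ are squares of side $r$, which we call *children*. The possible values of $[X]_{h_t}$ are squares of side $2^{-b}$, which we call *cells*. By (9), $b\ge w$ and the noise has width $r2^{w-b}$.

Let $\mu_c$ be the probability of child $c$, and let $f_{c,g}$ be the density of $Y$ given $(c,g)$. Put $f_g=\sum_c\mu_cf_{c,g}$. The choice of the square means that
$$\beta'+\beta+\gamma+w\eta\le16L,\tag{E1}$$
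where
$$\beta'=\mathsf E\log(4f_g(Y)),\qquad\beta=\mathsf E\log(4rf_{C,g}(Y)),$$
$$\gamma=H(C|\text{cell}),\qquad\eta=\mathsf E\log\frac{f_g(Y)}{\mu_Cf_{C,g}(Y)}.$$

### 2) Typical children

If a density $f$ is supported on an interval of length $x$, the negative part of $\log(xf)$ has mean less than one under $f$. Hence
$$\mathsf E|\log(4f_g(Y))|\le\beta'+2,\qquad\mathsf E|\log(4rf_{C,g}(Y))|\le\beta+2.$$
The quantity $\log(\mu_C/r)$ is a signed sum of these two logarithms and the nonnegative one that defines $\eta$. So $\mathsf E|\log(\mu_C/r)|\le16L+4$.

Set $M=2^{100(16L+4)}$. Since $L\le\log w$, we have $64M^7\le2^w$ for large $w$. Call a child $c$ *good at $g$* if the following hold:

1. $r/M\le\mu_c\le Mr$.
2. The probability of $c$ given its cell is at least $1/M$.
3. $\Pr\{4rf_{c,g}(Y)>M\,|\,c,g\}\le1/2$.
4. $1.01\le g\le1.99$.

By Markov's inequality, these conditions fail with probabilities at most $0.01$, $0.01$, $0.02$ and $0.02$. Thus $C$ is good at $g$ with probability at least $0.94$. By condition 2, a cell contains at most $M$ good children.

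### 3) Distant children with nearby projections

Let $(\xi_c,\zeta_c)$ be the lower left corner of $c$, and let $z_c(g)=\xi_c+g\zeta_c\in[0,3)$. The density $f_{c,g}$ is supported on $z_c(g)+[0,4r]$.

For fixed $g$, divide $[0,3)$ into at most $4/(M^3r)$ bins of length $M^3r$. Assign each child to the bin that contains $z_c(g)$. Suppose that $c$ and $c'$ share a bin and $|\zeta_c-\zeta_{c'}|<2^{-b}$. Then $|\xi_c-\xi_{c'}|<3\cdot2^{-b}$. For a given $c$, all such $c'$ therefore lie in at most $21$ cells.

Consequently, in a bin with more than $21M$ good children, every good child $c$ has a good *partner* $c'$ with
$$|z_c(g)-z_{c'}(g)|\le M^3r,\qquad|\zeta_c-\zeta_{c'}|\ge2^{-b}.\tag{E2}$$
The good children in the remaining bins have total mass at most
$$\frac{4}{M^3r}\cdot21M\cdot Mr=\frac{84}{M}<0.01.$$
So with probability at least $0.93$, the child $C$ is good at $g$ and has a partner.

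### 4) Sliding the projections

Fix such a pair $(c,g)$ and a partner $c'$. Let $\mathcal I$ be the interval centered at $g$ with half-length
$$\Delta=\frac{2M^3r}{|\zeta_c-\zeta_{c'}|}\le2M^32^{-b}.$$
By condition 4, $\mathcal I\subset[1,2)$. As $g'$ runs over $\mathcal I$, the offset $o=z_{c'}(g')-z_c(g')$ moves at constant speed over an interval of length $4M^3r$. By (E2), this interval contains $[-4r,4r]$.

Meanwhile, the shapes of the two densities hardly change. Relative to the corner of its child, the projection of each point moves by at most $\Delta r$. The noise has width $r2^{w-b}$. Hence the centered density $f_{c,g'}(\cdot+z_c(g'))$ is within
$$2\Delta2^{b-w}\le4M^32^{-w}$$
of $f_{c,g}(\cdot+z_c(g))$ in $L^1$. The same holds for $c'$.

Let $\varphi$ and $\varphi'$ be the centered densities of $c$ and $c'$ at $g$, truncated at height $M/(4r)$. Both are supported on $[0,4r]$. By condition 3, both have mass at least $1/2$. Moreover, $\min\{x,x'\}\ge(4r/M)\,xx'$ for $x,x'\in[0,M/(4r)]$. By Fubini's theorem, the average over $g'\in\mathcal I$ of $\int\min\{\varphi(y),\varphi'(y-o)\}\,dy$ is therefore at least
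$$\frac{4r}{M}\cdot\frac14\cdot\frac1{4M^3r}=\frac1{4M^4}.$$
Subtracting the two $L^1$ errors, the average of $\int\min\{f_{c,g'},f_{c',g'}\}$ over $\mathcal I$ is at least $1/(8M^4)$.

Define
$$\eta_c(g')=\int f_{c,g'}\log\frac{f_{g'}}{\mu_cf_{c,g'}}\ \ge0.$$
Using $\log(1+x)\ge\min\{1,x\}$ and $\mu_{c'}/\mu_c\ge M^{-2}$, we get
$$\eta_c(g')\ge\int f_{c,g'}\log\Bigl(1+\frac{\mu_{c'}f_{c',g'}}{\mu_cf_{c,g'}}\Bigr)\ge M^{-2}\int\min\{f_{c,g'},f_{c',g'}\}.$$
So the average of $\eta_c$ over $\mathcal I$ is at least $1/(8M^6)$.

### 5) Conclusion

For each $c$, let $\mathcal G_c$ be the set of $g$ at which $c$ is good and has a partner. The intervals $\mathcal I$ cover $\mathcal G_c$. By Vitali's covering lemma, some disjoint subfamily has total length at least $|\mathcal G_c|/5$. Therefore
$$\eta=\sum_c\mu_c\int_1^2\eta_c(g')\,dg'\ge\frac{\sum_c\mu_c|\mathcal G_c|}{40M^6}\ge\frac{0.93}{40M^6}.$$
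Together with (E1), this gives $w\le704\,LM^6$. Since $\log M=1600L+400$, we conclude that $\log w\le9601L+O(1)$. This proves the lemma with $\vartheta_0=1/9601$. ∎
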